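\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.41cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{con}[theo]{Construction}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbT{\mathbb{T}}
\def\Mi{\mathbb{M}}
\def\Cy{\mathbb{M}/\mathbb{Z}}
\def\Hom{\mathrm{Hom}}
\def\Dat{\mathrm{Dat}}
\def\Embb{\mathrm{Emb}}
\def\Diff{\mathrm{Diff}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\CLoc{\mathbf{CLoc}}
\def\Skl{\mathbf{S}}
\def\AQFT{\mathbf{AQFT}}
\def\Fun{\mathbf{Fun}}
\def\Alg{\mathbf{Alg}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
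\def\TT{\mathbf{T}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\newcommand\ovr[1]{\overline{#1}}
\def\sk{\vspace{1mm}}

\title{The skeletal model for $2$d conformal AQFTs\\ from an initial value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Benini, Giorgetti and Schenkel that $2$-dimensional conformal algebraic quantum field theories (AQFTs) with the time-slice property are equivalent to AQFTs on just two spacetimes, the Minkowski plane and the flat cylinder. We show that conformal embeddings with causally convex image into either spacetime correspond bijectively to acausal initial data on a Cauchy curve. The localization at Cauchy morphisms, the equivalence and an explicit quasi-inverse all follow from this bijection. No conformal embedding theorem is assumed and no Cauchy development is computed.
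\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
This note concerns the structure of $2$-dimensional conformal field theories in locally covariant algebraic quantum field theory (AQFT) \cite{BFV,Pinamonti}. Such a theory is a functor $\AAA:\CLoc_2\to\Alg$ from globally hyperbolic conformal surfaces to algebras, subject to Einstein causality and the time-slice axiom. Benini, Giorgetti and Schenkel proved that restricting these functors to two objects, the Minkowski spacetime $\Mi$ and the flat cylinder $\Cy$, is an equivalence of categories \cite[Theorem 4.1]{BGS}. They call the restriction the {\em skeletal model}. Our purpose is to give a simpler proof of their theorem, which appears below in full generality as Theorem \ref{theo:main}.
\sk

The argument in \cite{BGS}, which is the only earlier one known to us, has several stages. It imports two conformal embedding theorems, due to Finster and M\"uller \cite{Finster} for non-compact Cauchy surfaces and to Monclair \cite{Monclair} for compact ones. These are used to replace $\CLoc_2$ by a category of open subsets of $\Mi$ and $\Cy$. Morphisms between such subsets are then extended to Cauchy developments, case by case, and the category of developments is reduced to a skeleton. Finally, these steps are transported to AQFTs through the theory of localizations and equivalences of orthogonal categories.
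\sk

We replace these stages by one statement, Proposition \ref{prop:ivp}. For $E=\Mi$ or $E=\Cy$, and any space-like Cauchy curve $\Sigma$ of any $M\in\CLoc_2$, restriction to $\Sigma$ is a bijection
\begin{flalign}\label{eqn:intro}
\Hom_{\CLoc_2}(M,E)~\cong~\big\{\text{acausal, correctly oriented space-like immersions }\Sigma\to E\big\}\quad.
\end{flalign}
The right-hand side depends only on the oriented curve $\Sigma$. Hence it does not change under Cauchy morphisms, and for one of the two choices of $E$ it contains an identification of $\Sigma$ with the curve $\{t=0\}$. These two observations produce the localization functor directly. The proof of \eqref{eqn:intro} consists of one formula, \eqref{eqn:solution}, and one curve lifting argument, Lemma \ref{lem:lifting}. It treats the line and the circle together, and the two embedding theorems become special cases of it. From Lorentzian geometry we use only the existence of a smooth space-like Cauchy surface and textbook facts on causal curves, which are listed in Section \ref{sec:prelim}.
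\sk

The ingredients have a history. Transporting coordinates off a Cauchy curve along light rays is classical. Kim \cite{Kim1} uses it to extend an identification of a non-compact Cauchy curve with a line uniquely to an embedding into $\Mi$, and he studies automorphisms in the compact case through universal covers \cite{Kim2}. Crawford, Rejzner and Vicedo \cite{CRV} extend maps between Cauchy curves in a related way in order to study chiral sectors. Lifting causal curves is a standard technique in the theory of maximal Cauchy extensions, see e.g.\ \cite{Salvemini,Smai}, and a version of it for embeddings occurs in the proof of \cite[Theorem 3.4]{BGS}. The idea of obtaining the localization from a reflection comes from \cite{BDS,BGS} and is developed further in \cite{BCS}. Our contribution is to solve the initial value problem for all acausal data and both targets at once, so that it becomes a universal property from which the theorem follows.
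\sk

The paper is organized as follows. Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:localization} proves \eqref{eqn:intro} and constructs the localization functor in Theorem \ref{theo:reflection}. It closes with a list of the morphisms between $\Mi$ and $\Cy$, which is not needed for the main theorem and which corrects one entry of the list in \cite{BGS}. Section \ref{sec:skeletal} deduces the equivalence and writes out its quasi-inverse. Numbered references to \cite{BGS} are to the version of June 2022.

\section{\label{sec:prelim}Conformal spacetimes and AQFTs}
We work in the setting of \cite{BGS}. Causal curves are piecewise smooth and future directed. A causal curve on an open interval is {\em inextensible} if it has no limit at either end, and a {\em causal segment} is a causal curve on an interval $[a,b]$ with $a<b$. A {\em Cauchy surface} is a subset that each inextensible time-like curve meets exactly once.

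\begin{defi}
A {\em spacetime} is a connected, oriented, time-oriented and globally hyperbolic Lorentzian $2$-manifold. A {\em conformal map} $f:M\to M'$ of spacetimes is a local diffeomorphism that preserves both orientations and satisfies $f^\ast g'=\Omega^2 g$ for a smooth function $\Omega>0$. The category $\CLoc_2$ has spacetimes as objects. Its {\em morphisms} are the injective conformal maps with causally convex image.

A morphism is {\em Cauchy} if its image contains a Cauchy surface of its target, and $W$ denotes the class of Cauchy morphisms. Two morphisms with the same target are {\em orthogonal}, written $f_1\perp f_2$, if their images are causally disjoint.
\end{defi}

\begin{ex}\label{ex:models}
The Minkowski spacetime $\Mi$ is $\bbR^2$ with metric $\dd t^2-\dd x^2$, orientation $\dd t\wedge\dd x$ and future direction $\partial_t$. Its light-cone coordinates are $x^\pm=t\pm x$. The flat cylinder $\Cy$ is its quotient by the translations $(x^+,x^-)\mapsto(x^++n,x^--n)$, $n\in\bbZ$. We write both as $E=\bbR\times X$, where $X=\bbR$ or $X=\bbT=\bbR/\bbZ$. The curve $\{t=0\}$ is a Cauchy surface of $E$, and the light-cone coordinates induce a smooth covering map
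\begin{flalign}
q=(q^+,q^-)\,:\,E~\longrightarrow~X\times X\quad.
\end{flalign}
We denote by $j:\Skl\to\CLoc_2$ the inclusion of the full subcategory on $\Mi$ and $\Cy$, with the same orthogonality relation. This is the category called $\CC_2^{D,\mathrm{skl}}$ in \cite{BGS}.
\end{ex}

Let $\Alg$ be any subcategory, full or not, of the associative and unital $\ast$-algebras in an involutive symmetric monoidal category $\TT$. Examples are complex $\ast$-algebras, $C^\ast$-algebras and von Neumann algebras.

\begin{defi}[\cite{BSW,BGS}]
Let $\CC$ be $\CLoc_2$ or $\Skl$, and write $\ovr{\CC}=(\CC,\perp)$. An {\em AQFT on $\ovr{\CC}$} is a functor $\AAA:\CC\to\Alg$ such that
\begin{flalign}\label{eqn:commutativity}
\mu\circ\big(\AAA(f_1)\otimes\AAA(f_2)\big)\,=\,\mu^{\mathrm{op}}\circ\big(\AAA(f_1)\otimes\AAA(f_2)\big)
\end{flalign}
whenever $f_1\perp f_2$, where $\mu$ is the multiplication of the common target algebra. AQFTs and natural transformations form the category $\AQFT(\ovr{\CC})$. A superscript $W$ on a category of functors on $\CLoc_2$ selects the full subcategory of functors that send $W$ to isomorphisms. For AQFTs this is the {\em time-slice axiom}.
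\end{defi}

A functor between $\CLoc_2$ and $\Skl$ is {\em orthogonal} if it preserves $\perp$. It is immediate from \eqref{eqn:commutativity} that pre-composition with such a functor sends AQFTs to AQFTs.
\sk

We call a smooth space-like Cauchy surface a {\em slice}. The following standard facts, which hold in every dimension, are all that we need from causality theory.
\begin{itemize}
\item[(F1)] Every spacetime has a slice \cite[Theorem 1.1]{BernalSanchez}.
\item[(F2)] An inextensible causal curve meets every Cauchy surface, and it meets a slice at exactly one parameter value \cite[Chapter 14, Lemmas 29 and 42]{ONeill}.
\item[(F3)] Every point and every causal segment lies on an inextensible causal curve, and the maximal integral curves of a future directed causal vector field are inextensible. (The second claim holds because the field has no zeros. The first follows from it by attaching integral curves of a time-like field.)
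\end{itemize}

\section{\label{sec:localization}Localization of $\ovr{\CLoc_2}$ through initial data}
In this section we describe the morphisms into $\Mi$ and $\Cy$ by their values on a slice, and we derive the localization from this description. The first step is to recognize morphisms among conformal maps. We say that a map $h:\Sigma\to N$ into a spacetime is {\em acausal} if it is injective and no causal segment has both endpoints in $h(\Sigma)$.

\begin{lem}\label{lem:lifting}
Let $f:M\to N$ be a conformal map and $\Sigma\subseteq M$ a slice.
\begin{itemize}
\item[a)] Every inextensible causal curve in $N$ that meets $f(M)$ also meets $f(\Sigma)$.
\item[b)] The map $f$ is a morphism if and only if $f\vert_\Sigma$ is acausal.
\end{itemize}
\end{lem}
\begin{proof}
Let $\gamma:I\to N$ be an inextensible causal curve. By a lift we mean a continuous curve $c:I'\to M$ on a non-empty open subinterval $I'\subseteq I$ such that $f\,c=\gamma\vert_{I'}$. Lifts are causal curves. Since $f$ is a local diffeomorphism, whenever $f(p)=\gamma(s)$ there is exactly one maximal lift with $c(s)=p$.

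A maximal lift is inextensible. Indeed, suppose that $c(s)\to p$ as $s$ tends to an end $b$ of $I'$. Then $\gamma(s)\to f(p)$, so $b\in I$ because $\gamma$ is inextensible. A local inverse of $f$ around $p$ now continues $c$ beyond $b$, contradicting maximality. By (F2), every maximal lift therefore meets $\Sigma$, which proves a).
\sk

Suppose that $f\vert_\Sigma$ is acausal. Then any two maximal lifts of $\gamma$ meet $\Sigma$ at the same parameter value and in the same point, so they coincide. Hence $\gamma^{-1}(f(M))$ is empty or an interval, and each point of $\gamma$ has at most one preimage. By (F3), $f$ is injective with causally convex image.

Conversely, let $f$ be a morphism. A causal segment with endpoints in $f(\Sigma)$ would lie in $f(M)$. It would thus pull back to a causal segment with endpoints in $\Sigma$, which (F2) and (F3) exclude.
\end{proof}

We now use that the dimension is two. On a spacetime $M$, choose an oriented orthonormal frame $(e_0,e_1)$ with $e_0$ time-like and future directed, and consider the null vector fields $n_\pm:=e_0\pm e_1$. On $E\in\Skl$ we take $n_\pm=\partial_t\pm\partial_x$. A smooth map of spacetimes is conformal if and only if its differential sends $n_+$ and $n_-$ to positive multiples of the corresponding fields on the target. In particular, a smooth map $f:M\to E$ is conformal if and only if
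\begin{flalign}\label{eqn:conformal}
(f^\ast\dd x^\pm)(n_\mp)\,=\,0\qquad\text{and}\qquad(f^\ast\dd x^\pm)(n_\pm)\,>\,0\quad.
\end{flalign}
We call a vector $a\,n_++b\,n_-$ {\em rightward} if $a>0>b$. Every non-zero space-like vector is rightward up to sign, and conformal maps preserve rightward vectors. We orient each slice by its rightward tangent vectors.

\begin{con}\label{con:retraction}
Let $\Sigma\subseteq M$ be a slice and let $\phi^\mp$ be the flow of $n_\mp$. Consider the map $(s,\sigma)\mapsto\phi^\mp_s(\sigma)$ on its open domain in $\bbR\times\Sigma$. It is a bijection onto $M$ by (F2) and (F3), and it is a local diffeomorphism because $n_\mp$ is transverse to $\Sigma$. So it is a diffeomorphism. Projecting onto $\sigma$ defines submersions
\begin{flalign}
r_\pm\,:\,M~\longrightarrow~\Sigma
\end{flalign}
which fix $\Sigma$ and whose fibers are the integral curves of $n_\mp$. Scaling $s$ to zero shows that $\Sigma$ is a strong deformation retract of $M$. In particular, $\Sigma$ is connected.
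\end{con}

For an oriented $1$-manifold $\Sigma$ and $E\in\Skl$, let $\Dat(\Sigma,E)$ be the set of acausal smooth maps $\Sigma\to E$ that send positive tangent vectors to rightward vectors.

\begin{propo}\label{prop:ivp}
For every slice $\Sigma\subseteq M$ and every $E\in\Skl$, restriction to $\Sigma$ is a bijection
\begin{flalign}
\Hom_{\CLoc_2}(M,E)~\longrightarrow~\Dat(\Sigma,E)\quad.
\end{flalign}
\end{propo}
\begin{proof}
By Lemma \ref{lem:lifting} b), it suffices to show that each $h\in\Dat(\Sigma,E)$ extends to exactly one conformal map $f:M\to E$. If $f$ is such an extension, then $q^\pm f$ is constant along $n_\mp$ by \eqref{eqn:conformal}, and hence
\begin{flalign}\label{eqn:solution}
q\,f\,=\,\big(q^+\,h\,r_+\,,\;q^-\,h\,r_-\big)\,:\,M~\longrightarrow~X\times X\quad.
\end{flalign}
The right-hand side restricts to $q\,h$ on $\Sigma$. Since $q$ is a smooth covering and $\Sigma$ is a strong deformation retract of $M$, homotopy lifting gives exactly one smooth map $f$ that satisfies \eqref{eqn:solution} and $f\vert_\Sigma=h$.

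It remains to check \eqref{eqn:conformal} for this map. The form $\omega^\pm:=f^\ast\dd x^\pm=r_\pm^\ast h^\ast\dd x^\pm$ annihilates $n_\mp$. It vanishes nowhere, because $h^\ast\dd x^\pm$ vanishes nowhere and $r_\pm$ is a submersion. So the function $\omega^\pm(n_\pm)$ has no zeros, and by connectedness we may determine its sign at one point. For a rightward tangent vector $v=a\,n_++b\,n_-$ of $\Sigma$ we have
\begin{flalign}
a\,\omega^+(n_+)\,=\,\dd x^+(\dd h(v))\,>\,0~~,\qquad b\,\omega^-(n_-)\,=\,\dd x^-(\dd h(v))\,<\,0\quad.
\end{flalign}
As $a>0>b$, both functions are positive.
\end{proof}

\begin{theo}\label{theo:reflection}
There exist an orthogonal functor $L:\CLoc_2\to\Skl$ and a natural transformation $\eta:\id\to j\,L$ such that $L\,j=\id$, the functor $L$ sends Cauchy morphisms to isomorphisms, and every component $\eta_M$ is a Cauchy morphism.
\end{theo}
\begin{proof}
{\em The morphisms $\eta_M$.} For each $M$, choose a slice $\Sigma_M$ by (F1). It is a connected $1$-manifold, so we may choose an orientation preserving diffeomorphism $\xi_M:\Sigma_M\to X$ with $X=\bbR$ or $X=\bbT$. Put $LM:=\bbR\times X\in\Skl$. The map $\sigma\mapsto(0,\xi_M(\sigma))$ belongs to $\Dat(\Sigma_M,LM)$. By Proposition \ref{prop:ivp} it extends to a morphism $\eta_M:M\to LM$, which is Cauchy because its image contains $\{t=0\}$. For $M\in\Skl$ we choose $\Sigma_M=\{t=0\}$ and $\xi_M=x$, so that $\eta_M=\id$.
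\sk

{\em The functor $L$.} Let $w:M\to M'$ be a Cauchy morphism and $\Sigma\subseteq M$ a slice. Every inextensible causal curve in $M'$ meets $w(M)$ by (F2), so it meets $w(\Sigma)$ exactly once by Lemma \ref{lem:lifting}. Thus $w(\Sigma)$ is a slice, and $w$ identifies it with $\Sigma$ as an oriented manifold. Applying Proposition \ref{prop:ivp} to both slices shows that
\begin{flalign}\label{eqn:local}
(-)\,w\,:\,\Hom_{\CLoc_2}(M',E)~\longrightarrow~\Hom_{\CLoc_2}(M,E)\quad\text{is bijective for all }E\in\Skl\quad.
\end{flalign}
Taking $w=\eta_M$, we find for each morphism $f:M\to M'$ a unique morphism $Lf:LM\to LM'$ with
\begin{flalign}\label{eqn:natural}
Lf\circ\eta_M\,=\,\eta_{M'}\circ f\quad.
\end{flalign}
By uniqueness, $L$ is a functor and $L\,j=\id$. Equation \eqref{eqn:natural} says that $\eta$ is natural. If $f$ is Cauchy, then \eqref{eqn:local} holds for $f$, $\eta_M$ and $\eta_{M'}$, hence also for $Lf$. The Yoneda lemma in $\Skl$ then shows that $Lf$ is an isomorphism.
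\sk

{\em Orthogonality.} Let $f_i:M_i\to M'$, $i=1,2$, be morphisms such that $Lf_1$ and $Lf_2$ are not orthogonal. By (F3), some inextensible causal curve $\gamma$ in $LM'$ meets the images of both. Lemma \ref{lem:lifting} a), applied to $Lf_i$ and the slice $\eta_{M_i}(\Sigma_{M_i})=\{t=0\}$, shows that $\gamma$ contains a point of
\begin{flalign}
Lf_i\big(\eta_{M_i}(\Sigma_{M_i})\big)\,=\,\eta_{M'}\big(f_i(\Sigma_{M_i})\big)
\end{flalign}
for $i=1,2$. The part of $\gamma$ between these two points lies in the causally convex set $\eta_{M'}(M')$. It pulls back to a point or a causal segment in $M'$ that meets both $f_1(M_1)$ and $f_2(M_2)$. Hence $f_1$ and $f_2$ are not orthogonal.
\end{proof}

\begin{cor}\label{cor:localization}
For every category $\DD$, the pre-composition functors
\begin{flalign}
j^\ast\,:\,\Fun(\CLoc_2,\DD)^W~\rightleftarrows~\Fun(\Skl,\DD)\,:\,L^\ast
\end{flalign}
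are mutually quasi-inverse. Thus $L$ is a localization of $\CLoc_2$ at $W$. It is left adjoint to $j$, and $\perp$ is the smallest relation on $\Skl$ for which $L$ is orthogonal.
\end{cor}
\begin{proof}
The functor $L^\ast$ has the stated target because $L$ inverts $W$, and $j^\ast L^\ast=\id$ because $L\,j=\id$. If $\AAA$ inverts $W$, then the maps $\AAA(\eta_M):\AAA(M)\to\AAA(LM)$ are isomorphisms, natural in $M$ and in $\AAA$. This gives $\id\cong L^\ast j^\ast$. The adjunction is \eqref{eqn:local} for $w=\eta_M$. Finally, each orthogonal pair in $\Skl$ is its own image under $L$.
\end{proof}

Corollary \ref{cor:localization} recovers the localization result of \cite[Theorem 3.9]{BGS}, and it is all that the main theorem requires. For completeness we also make $\ovr{\Skl}$ explicit. Let $\Embb^+(\bbR)$ be the set of smooth maps $\bbR\to\bbR$ with positive derivative. Let $\Embb^{+,\leq1}(\bbR)$ be the subset of those whose image has length at most $1$, and $\widetilde{\Diff}{}^+(\bbT)$ the subset of those that commute with $y\mapsto y+1$. The group $\bbZ$ acts on pairs of such maps by $(f^+,f^-)\mapsto(f^++n,f^--n)$.

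\begin{propo}\label{prop:explicit}
Sending $(f^+,f^-)$ to the map induced by $(x^+,x^-)\mapsto(f^+(x^+),f^-(x^-))$ gives
\begin{alignat}{2}
\nonumber\Hom(\Mi,\Mi)\,&\cong\,\Embb^+(\bbR)^2~~,\qquad&\Hom(\Mi,\Cy)\,&\cong\,\Embb^{+,\leq1}(\bbR)^2/\bbZ~~,\\
\Hom(\Cy,\Mi)\,&=\,\emptyset~~,\qquad&\Hom(\Cy,\Cy)\,&\cong\,\widetilde{\Diff}{}^+(\bbT)^2/\bbZ\quad.
\end{alignat}
\end{propo}
\begin{proof}
Let $E=\bbR\times X$ and $E'=\bbR\times X'$ be objects of $\Skl$. A conformal map $f:E\to E'$ lifts to a conformal map $\Mi\to\Mi$, uniquely up to deck transformations of $E'$. By \eqref{eqn:conformal} the lift is $f^+\times f^-$ with $f^\pm\in\Embb^+(\bbR)$, and these descend to local diffeomorphisms $\bar f^\pm:X\to X'$. We claim that $f$ is a morphism if and only if both $\bar f^\pm$ are injective, and we use Lemma \ref{lem:lifting} b) with $\Sigma=\{t=0\}$.

If one of the $\bar f^\pm$ is not injective, then $f$ sends two distinct points of $\Sigma$ into the same light ray, so $f\vert_\Sigma$ is not acausal. Suppose that both are injective. Represent two distinct points of $\Sigma$ by $x=y$ and $x=z$ with $y<z$, and with $z<y+1$ if $X=\bbT$. In light-cone coordinates, their images under $f^+\times f^-$ differ by a space-like vector $(\alpha,-\beta)$ with $\alpha,\beta>0$. If $X'=\bbT$, then injectivity forces $\alpha,\beta<1$, so $(\alpha+n,-\beta-n)$ is non-zero and space-like for every $n\in\bbZ$. Since $E'$ has no closed causal curves, $f\vert_\Sigma$ is acausal.

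The list follows, because $\Embb^{+,\leq1}(\bbR)$ and $\widetilde{\Diff}{}^+(\bbT)$ consist precisely of the lifts of orientation preserving embeddings $\bbR\to\bbT$ and $\bbT\to\bbT$, and there is no embedding $\bbT\to\bbR$.
\end{proof}

The orthogonality relation can be read off from the intervals $I_i^\pm=f_i^\pm(\bbR)$. Two morphisms $\Mi\to\Mi$ are orthogonal if and only if $I_1^+<I_2^+$ and $I_1^->I_2^-$ pointwise, or both inequalities are reversed. Two morphisms $\Mi\to\Cy$ are orthogonal if and only if this holds for all choices of representatives. The endomorphisms of $\Cy$ are surjective and hence orthogonal to no morphism.

\begin{rem}
In \cite[(3.2b)]{BGS} the set $\Hom(\Cy,\Cy)$ is given as $\Diff^+(\bbT)^2$. The homomorphism $f\mapsto(\bar f^+,\bar f^-)$ onto that group has kernel $\bbZ$, generated by $(t,x)\mapsto(t+\tfrac12,x+\tfrac12)$, so the central extension in Proposition \ref{prop:explicit} is needed. This does not affect \cite[Theorem 4.1]{BGS}, which is stated for the full subcategory on $\Mi$ and $\Cy$.
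\end{rem}

\section{\label{sec:skeletal}Skeletal model and explicit reconstruction}
We can now deduce \cite[Theorem 4.1]{BGS}, together with a quasi-inverse, for every choice of $\Alg$.

\begin{theo}\label{theo:main}
Restriction to the Minkowski spacetime and the flat cylinder is an equivalence of categories
\begin{flalign}
j^\ast\,:\,\AQFT(\ovr{\CLoc_2})^W~\longrightarrow~\AQFT(\ovr{\Skl})\quad.
\end{flalign}
A quasi-inverse is given by $L^\ast:\BBB\mapsto\BBB\,L$.
\end{theo}
\begin{proof}
Take $\DD=\Alg$ in Corollary \ref{cor:localization}. The functors $j$ and $L$ are orthogonal, so $j^\ast$ and $L^\ast$ send AQFTs to AQFTs. The equivalence therefore restricts to these full subcategories.
\end{proof}

\begin{rem}
The reconstructed theory $L^\ast(\BBB)$ assigns $\BBB(\Mi)$ or $\BBB(\Cy)$ to a spacetime, according to whether its slices are lines or circles. To a morphism $f:M\to M'$ it assigns $\BBB(Lf)$. By \eqref{eqn:solution} we have $q^\pm\eta_{M'}=\pm\,\xi_{M'}\,r'_\pm$, where $r'_\pm$ are the retractions onto $\Sigma_{M'}$. Hence \eqref{eqn:natural} gives
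\begin{flalign}
\ovr{Lf}^{\,\pm}(\pm y)\,=\,\pm\,\big(\xi_{M'}\circ r'_\pm\circ f\circ\xi_M^{-1}\big)(y)\quad.
\end{flalign}
In words, one maps the chosen slice of $M$ into $M'$ and slides it along each family of light rays onto the chosen slice of $M'$. If the target is the cylinder, the value of \eqref{eqn:natural} at one point selects $Lf$ among the morphisms with these two components.

A functor $L^\ast$ also occurs in \cite{BGS}, where it is defined through a choice of quasi-inverse. The concrete reconstruction functor of \cite[Theorem 4.3]{BGS} is built instead from operadic left Kan extensions, under hypotheses that exclude $C^\ast$-algebras. Since quasi-inverses are unique up to isomorphism, it agrees with the functor above whenever it is defined.
\end{rem}

\end{document}
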